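\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\newtheorem{examp}{Example}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb Z}_{\ge0}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\K{{\mathcal K}}
\newcommand\Oo{{\mathcal O}}
\newcommand\Pp{{\mathcal P}}
\newcommand\p{\partial}
\newcommand\La{\Lambda}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\val{val}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Eu{E}

\begin{document}

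\title{Meromorphic solutions, compatibility and\\ integrability of evolution PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for non-linear polynomial evolution equations
$u_t=u_n+f(u,\dots,u_{n-1})$ of arbitrary order. Either all solutions
meromorphic in $x$ satisfy one algebraic ODE, and so come from finitely
many compatible differential constraints, or the equation has a principal
Painlev\'e balance. In particular, $N$-soliton solutions for all $N$ force
such a balance. We show that they also force a formal symmetry for a wide
class of equations, which contains all equations in divergence form and all
scale-invariant ones. As an application, the meromorphic solutions of the
Kuramoto-Sivashinsky, Fisher and KdV-Burgers equations depend on finitely
many parameters.
\end{abstract}

\section*{Introduction and main results}

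Kruglikov and Lychagin \cite{KL} turned their compatibility criterion into
an integration method. One adds to a PDE an auxiliary integral, i.e.\ a
compatible constraint, and solves the resulting system of finite type. This
raises two questions. Which exact solutions are reached in this way? And
what does an abundance of exact solutions imply about the equation? In this
paper we study both for meromorphic solutions of scalar evolution equations.
The answers connect three standard tests of integrability.

\subsection{Three tests of integrability}

We consider equations
\begin{equation}\label{E}
\E:\qquad u_t=F=u_n+f(u,u_1,\dots,u_{n-1}),\qquad u_i=\p_x^iu,\quad n\ge2,
\end{equation}
where $f$ is a polynomial of degree at least 2 with constant complex
coefficients. Let $R=\C[u,u_1,\dots]$, let $D$ be the total $x$-derivative,
and let $T$ be the derivation of $R$ with $Tu=F$ and $[T,D]=0$. The
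linearization of $G\in R$ is $\ell_G=\sum G_{u_i}D^i$, and we write
$\ell=\ell_F$.

The first test asks for many exact solutions.

\begin{dfn}
A {\em meromorphic solution} of $\E$ is a solution meromorphic on
$\C\times\Delta$ for some disc $\Delta$ in the $t$-plane. We call $\E$
{\em rich} if no non-zero $G\in R$ vanishes on all its meromorphic solutions.
\end{dfn}

A solution is determined by its $x$-jet at one point, so the solutions with
$G=0$ depend on at most $\ord G$ parameters. Thus $\E$ is rich whenever it
has families of meromorphic solutions with arbitrarily many essential
parameters. The usual sources of such families are $N$-soliton solutions
(rational in exponentials) for all $N$, and theta-function solutions of all
genera.

The second test is that of Weiss, Tabor and Carnevale \cite{WTC}. Let
$\K\supset\C$ be a field with a $\C$-linear derivation $\p_t$, and let
$x_0\in\K$. A {\em Laurent solution} is a formal series in $z=x-x_0$,
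\begin{equation}\label{Lau}
u=\sum_{j\ge0}c_jz^{j-k},\qquad c_j\in\K,\quad c_0\ne0,\quad k\ge1,
\end{equation}
which satisfies (\ref{E}), with $D$ acting as $\p_z$ and $T$ as
$\p_t-x_0'\p_z$. It is a {\em principal balance} if it contains $n$ arbitrary
functions, i.e.\ if $x_0,c_{r_2},\dots,c_{r_n}$ are differentially
independent over $\C$ for some indices $r_i$. These indices and $r_1=-1$ are
the {\em resonances}.

The third test belongs to the symmetry approach \cite{MSS}. A {\em formal
symmetry} is a series $L=D+l_0+l_1D^{-1}+\dots$, $l_i\in R$, such that
$$
\ad L:=T(L)-[\ell,L]=0.
$$
It yields the infinite sequence of canonical conservation laws. Equations
with a formal symmetry have been classified in low orders \cite{MSS,MS}.

\subsection{Main results}

\begin{main}\label{thA}
A rich equation has a principal balance. Moreover, it has one with $k\le n^2$
whose resonances are pairwise incongruent modulo $n$ and satisfy
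$r_1+\dots+r_n\le nk+\binom n2$.
\end{main}

So when the Painlev\'e test finds no principal balance, the method of
auxiliary integrals is complete for meromorphic solutions.

\begin{cor}\label{cor1}
Suppose $\E$ is not rich, for instance because it has no principal balance.
Then there are finitely many irreducible $Q_i\in R$ with the following
properties. Each system $\{u_t=F,\ Q_i=0\}$ is compatible where the separant
of $Q_i$ is non-zero. Every meromorphic solution of $\E$ belongs to the
general solution of one of the equations $Q_i=0$.
\end{cor}

No growth condition and no ansatz is imposed on the solutions. Our second
theorem passes from exact solutions to the third test.

\begin{main}\label{thB}
Let $\E$ be rich, $F(0)=0$ and $\lambda=F_u(0)$. Then $\E$ has a formal
symmetry in each of the following cases:
\begin{enumerate}
\item $F$ is a total derivative;
\item $\E$ is invariant under a scaling $(x,t,u)\mapsto(sx,s^nt,s^{-\kappa}u)$;
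\item the polynomial $F(u,0,\dots,0)$ has degree at least 2;
\item $\lambda=0$, and either $n$ is even or $F$ has no monomial $uu_i$, $i\ge0$.
\end{enumerate}
In the remaining cases $\E$ has a formal symmetry or a conservation law
depending explicitly on time. The latter means that some $\rho\in R$
satisfies $T\rho\notin DR$ and $(T-\lambda)(T-2\lambda)\rho\in DR$.
\end{main}

\subsection{Discussion and plan of the paper}

The link between integrability and movable poles was conjectured by Ablowitz,
Ramani and Segur \cite{ARS}; see the survey \cite{Ho}. McLeod and Olver
\cite{MO} proved a version for symmetry reductions, assuming a linear integral
equation of Gelfand-Levitan type. For algebraically integrable ODEs principal
balances were obtained by Adler and van Moerbeke \cite{AM}. Theorems
\ref{thA} and \ref{thB} assume no Lax pair or Hamiltonian structure.

The closest earlier result known to us is due to Eremenko \cite{Er}. He
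combined Laurent expansions with Nevanlinna theory to find all meromorphic
travelling waves of the Kuramoto-Sivashinsky equation. His method concerns
ODEs with finitely many Laurent solutions and one term of top degree. For a
PDE the Laurent solutions contain arbitrary functions even when the test
fails.

We replace finiteness by a count of partitions, which produces a differential
polynomial vanishing at all poles. The idea of finding an ODE by counting
comes from the jet differentials of Green and Griffiths \cite{GG}. Our
treatment of large values of $u$ extends Clunie's lemma \cite{Ha}. For
Theorem \ref{thB} we use lattices of Laurent series, which are familiar from
the bispectral problem \cite{DG,W} and from \cite{CH}, and the symbolic method
as in \cite{SW}.

The results have limits. Theorem \ref{thA} says nothing about the
non-principal balances, which the full Painlev\'e test also examines. A formal
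symmetry does not imply richness, as $u_t=u_2+u_1^2$ shows (compare
\cite{TGR}). Finally, we know no rich equation with $F(0)=0$ and without a
formal symmetry, but we have not excluded one outside cases 1--4.

Section 1 contains algebraic preliminaries. In Section 2 we characterize
principal balances by a codimension. In Section 3 we construct the constraint
and prove Theorem \ref{thA}. Theorem \ref{thB} is proved in Section 4, and
Section 5 treats some classical equations.

\section{Differential polynomials and lattices}

Here we fix the notation and prepare three elementary tools.

\subsection{Standard facts}\label{S11}

Partial derivatives with respect to $u,u_1,\dots$ are denoted by $\p^\beta$.
For a differential ring $B$ let $\Psi(B)$ be the ring of formal
pseudo-differential operators over $B$, and let $\res$ be the coefficient of
$D^{-1}$. We use the following facts \cite{MSS,Ol}.

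A monic operator is invertible, and if its order $m$ is positive it has a
unique monic $m$-th root. The residue of a commutator is a total derivative.
The Euler operator $\Eu(G)=\ell_G^*(1)$ is injective on the space of
functionals $\F=R/(\C+DR)$, and $\ell_{\Eu(G)}$ is self-adjoint. Also
\begin{equation}\label{lT}
\ell_{TG}=T(\ell_G)+\ell_G\ell,\qquad
\ad(rD^i+\dots)=-nD(r)D^{n+i-1}+\dots
\end{equation}

A radical differential ideal of $R$ is a finite intersection of prime
differential ideals. A non-zero prime differential ideal is the ideal of the
general solution of an irreducible polynomial, and does not contain its
separant \cite{Ri}. In characteristic zero the minimal primes over an ideal
stable under a derivation are stable too.

\begin{prop}\label{poly}
Let $J\ne0$ be a radical differential ideal of $R$. Then for some $N$ the
monomials $u_{s_1}\cdots u_{s_d}$ with $\sum(s_i+1)\le m$ span a space of
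dimension $O((m+1)^N)$ in $R/J$.
\end{prop}

\begin{proof}
We may assume that $J$ is prime, given by a polynomial of order $q$ with
separant $S$. The algebra generated by $u,\dots,u_q,1/S$ in the fraction field
is $D$-stable, and $D$ raises the degree in these generators by a bounded
amount. So our monomials have degree $O(m)$ in $q+2$ generators.
\end{proof}

\subsection{Reduced equations}

For a monic $P\in\C[D]$ let $R_P\subset R$ be generated by $v=Pu$ and its
derivatives $v_i$. We call $\E$ {\em reduced} if the non-linear part of $F$
lies in no $R_P$ with $\deg P>0$.

\begin{prop}\label{red}
1. If $\E$ is reduced, then $u$ is a polynomial in the $D^a\p^\beta F$ with
$|\beta|\ge1$.

2. For any $\E$ there is a monic $P$ such that the non-linear part of $F$ lies
in $R_P$ and $v=Pu$ satisfies a reduced equation of the form (\ref{E}).
\end{prop}

\begin{proof}
1. The algebra $B$ generated by these elements is stable under $D$ and all
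$\p/\p u_i$. It contains non-zero linear forms, and these make up $\C[D]Pu$
for some monic $P$.

Suppose all first partial derivatives of some $G\in R$ lie in $R_P$. In the
coordinates $u_i$ $(i<\deg P)$, $v,v_1,\dots$ we get $G=G_*+\sum G_iu_i$ with
$G_*,G_i\in R_P$. Differentiation by the $v_j$ shows that the $G_i$ are
constant. So $G$ lies in $R_P$ up to a linear form. Induction on the degree now
gives $B=R_P$. The same observation for $G=F$ gives $P=1$.

2. Write the non-linear part of $F$ as $\tilde f(Pu)$ with $\deg P$ maximal.
Then $v$ satisfies an equation (\ref{E}) with non-linear part $P\tilde f$. A
polynomial $G$ lies in $R_{P'}$ iff $\ell_G\psi=0$ for all functions
$\psi(x)\in\ker P'$. We have $\ell_{P\tilde f}\,\psi=P(\ell_{\tilde f}\,\psi)$,
and $P$ is injective on differential polynomials with $x$-dependent
coefficients and no constant term. So $P\tilde f\in R_{P'}$ implies
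$\tilde f\in R_{P'}$, and then $P'=1$ by maximality.
\end{proof}

\subsection{Lattices of Laurent series}\label{S13}

Let $\Oo=\K[[z]]$. Denote by $\val$ the valuation on $\K((z))$ and by $\Res$
the coefficient of $z^{-1}$. A {\em lattice} is a $\K$-subspace $W$ with
$z^b\Oo\subset W\subset z^{-b}\Oo$ for some $b$. Its index is
$$
\ind W=\dim(z^{-b}\Oo/W)-b.
$$
The annihilator $W^\perp$ under the pairing $\Res(ww')$ is a lattice of the
opposite index. We have $W^{\perp\perp}=W$ and $\Oo^\perp=\Oo$. Operators in
this subsection have coefficients in $\K((z))$.

\begin{prop}\label{dress}
For a lattice $W$ of index $a$ there is a differential operator $S_W$ with
leading coefficient $\pm z^a$ and $S_W\Oo\subset W$. Every differential
operator $L$ with $L\Oo\subset W$ satisfies $S_W^{-1}L\in\Psi(\Oo)$.
\end{prop}

\begin{proof}
A complement of $z^b\Oo$ in $W$ has a basis $w_1,\dots,w_m$, $m=b-a$, with
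distinct valuations $e_i$. By the Vandermonde formula
$\det((z\p_z)^jw_i)_{0\le j<m}$ has valuation $\sum e_i$. So the monic operator
of order $m$ annihilating the $w_i$ lies in $z^{-m}\Oo[z\p_z]$. Multiplying it
by $z^{-a}$ we get an operator $B_W$ with $B_WW\subset\Oo$.

Put $S_W=B_{W^\perp}^*$. By duality it maps $\Oo$ to $W$. The operators $B_WS_W$
and $B_WL$ preserve $\Oo$, so their coefficients lie in $\Oo$. The first has
leading coefficient $\pm1$, whence
$S_W^{-1}L=(B_WS_W)^{-1}B_WL\in\Psi(\Oo)$.
\end{proof}

Let $\Psi(W,W')=S_{W'}\Psi(\Oo)S_W^{-1}$. This set contains all differential
operators mapping $W$ to $W'$. The leading coefficient of any of its elements
satisfies
\begin{equation}\label{lead}
\val\ \ge\ \ind W'-\ind W.
\end{equation}

\section{Laurent solutions}

The {\em codimension} of a set $\La\subset z^{-k}\C[[z]]$ is defined as
follows. Project $\La$ to the first $j+1$ coefficients and take the codimension
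of the Zariski closure in $\C^{j+1}$. This number does not decrease with $j$,
and $\codim\La$ is its limit. The empty set has infinite codimension.
Similarly, for a Laurent solution (\ref{Lau}) we put
$$
\codim u=\lim_{j\to\infty}\bigl(j+1-\operatorname{trdeg}_\C\C(c_0,\dots,c_j)\bigr).
$$
Notice that $t$-derivatives do not enter these definitions.

\subsection{The tangent lattice}

Let $u$ be a Laurent solution of finite codimension. Adding a new constant to
$x_0$, we assume $x_0$ transcendental over $\C(c_0,c_1,\dots)$. A derivation
$X$ of $\K$ over $\C$ extends to the derivation $\hat X=X-X(x_0)\p_z$ of
$\K((z))$. This extension commutes with $\p_z$ and respects commutators, and
$T$ acts as $\hat\p_t$. Let $W$ be the space of all series $\hat Xu$. Then
\begin{equation}\label{tang}
\ell_G(\hat Xu)=\hat X(G(u))\quad\text{for }G\in R,\qquad (T-\ell)W\subset W.
\end{equation}
The inclusion holds because $(T-\ell)\hat Xu=[\hat\p_t,\hat X]u$.

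The values $X(c_j)$ are restricted by exactly $\codim u$ independent linear
relations, and $X(x_0)$ is free. Hence $W\subset z^{-k-1}\Oo$ is a lattice
containing $u_z$, and
\begin{equation}\label{ind}
\ind W=\codim u-k-1.
\end{equation}

\begin{prop}\label{reson}
Let $u$ be a Laurent solution of finite codimension.
\begin{enumerate}
\item We have $\val F_{u_i}(u)\ge i-n$ for all $i$. The valuations of the
non-zero elements of $W$ form $n$ progressions $e_i+n\N$, with $e_1=-k-1$ and
the $e_i$ pairwise incongruent modulo $n$. Thus
$n\ind W=\sum e_i-\binom n2$.
\item The solution $u$ is a principal balance with resonances $r_i=e_i+k$.
\item We have $k\le n^2$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\mu=\max_i(i-\val F_{u_i}(u))$, so that $\mu\ge n\ge2$. Then
$\ell z^e=p(e)z^{e-\mu}+\dots$, where the {\em indicial polynomial} $p$ is
non-zero of degree at most $n$. The operator $T$ lowers valuations by at most
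1. So if $e$ is a valuation in $W$ and $p(e)\ne0$, then $e-\mu$ is one too, by
(\ref{tang}).

Since $W$ is a lattice, every residue class modulo $\mu$ contains a least
valuation, and this must be a root of $p$. Hence $\mu=n$, and $p$ has exactly
one root $e_i$ in each class. Descending from large valuations we obtain all of
$e_i+n\N$.

2. Write $du-u_z\,dx_0=\sum\vartheta_ez^e$, where the $\vartheta_e$ lie in the
module of differentials $\Omega_{\K/\C}$. The contractions of this series with
derivations are the elements of $W$. So the span $\Omega_e$ of the
$\vartheta_{e'}$, $e'\le e$, has dimension $\#\{(i,a):e_i+an\le e\}$.

The series is annihilated by $T-\ell$, with $\p_t$ acting as the Lie
derivative. The coefficient of $z^{e-n}$ gives
$$
p(e)\vartheta_e\equiv\p_t\vartheta_{e-n}\mod\Omega_{e-1}.
$$
By induction $\Omega_e$ lies in the span of the $\p_t^a\vartheta_{e_i}$ with
$e_i+an\le e$. Comparing dimensions, we see that all $\p_t^a\vartheta_{e_i}$ are
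linearly independent. Now $\vartheta_{e_1}=kc_0\,dx_0$, and
$\vartheta_e\equiv dc_{e+k}$ modulo $dx_0$ for $e\ge-k$. Therefore
$x_0,c_{r_2},\dots,c_{r_n}$ are differentially independent.

3. Suppose $k>n^2$. Let $H\in\C[u,\dots,u_{n-1}]$ satisfy $\val H(u)\ge-n$. We
claim that $\val H_{u_i}(u)>0$ for all $i$. We may assume that these series are
not all zero, and put $\mu'=\max_i(i-\val H_{u_i}(u))$. The operator $\ell_H$
lowers a valuation $e$ by exactly $\mu'$, with at most $n-1$ exceptional values
of $e$. So one of the valuations $-k-1+jn$, $0\le j<n$, is not exceptional.
Since $\ell_HW\subset z^{-n-1}\Oo$ by (\ref{tang}), we get $\mu'\le n^2-k<0$, as
claimed.

Starting from $H=f_{u_i}$, we find that all partial derivatives of $f$ of order
at least 2 have positive valuation. But one of them is a non-zero constant.
\end{proof}

\subsection{Expansions of analytic solutions}

Consider all germs of solutions (\ref{Lau}) with holomorphic $x_0(t)$ and with
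$z^ku$ holomorphic and non-vanishing. Evaluating the coefficients $c_j(t)$ at
all admissible $t$, we get a set $\La_k\subset z^{-k}\C[[z]]$.

\begin{prop}\label{generic}
If $\La_k$ has finite codimension, then there is a Laurent solution with pole
order $k$ and the same codimension.
\end{prop}

\begin{proof}
Let $Y_j\subset\C^{j+1}$ be the closure of the projection of $\La_k$. Its
codimension is constant for $j\ge j_0$. Since $Y_{j+1}\subset Y_j\times\C$, each
top-dimensional component of $Y_{j+1}$ is then a cylinder over one of $Y_j$.
So for some top-dimensional component $Y$ of $Y_{j_0}$ all the cylinders
$Y\times\C^{j-j_0}$ are components of $Y_j$. Their ideal
$\mathfrak p\subset\C[c_0,c_1,\dots]$ is a minimal prime over the ideal $I_0$ of
$\La_k$, and $c_0\notin\mathfrak p$.

Let $I$ be the ideal of all $\p_t$-differential polynomials in
$x_0,c_0,c_1,\dots$ that vanish on our germs. It contracts to $I_0$. A minimal
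prime of a subring is the contraction of a minimal prime of the ring. So
$\mathfrak p$ is the contraction of a minimal prime $\mathfrak P$ over $I$,
which is a differential ideal. The residue field of $\mathfrak P$ carries the
required solution.
\end{proof}

Denote by $\Pp$ the class of all Laurent solutions with $\codim u\le k+1$,
i.e.\ with $\ind W\le0$. By Proposition \ref{reson}, Theorem \ref{thA} will
follow once we show that $\Pp\ne\emptyset$ for a rich equation.

\section{Construction of the differential constraint}

We look for a differential polynomial that vanishes at the poles of every
solution and is small wherever the solution is large. A growth estimate will
then force it to vanish identically.

\subsection{Polynomials vanishing at the poles}

Denote by $G^{(d)}$ the homogeneous component of degree $d$ of $G\in R$.

\begin{theorem}\label{count}
Let finitely many sets $\La\subset z^{-k}\C[[z]]$ be given, each with its own
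$k\ge1$ and with $\codim\La\ge k+2$. Let $J\ne0$ be a radical differential ideal
and $0<\theta<1$. Then there is a non-zero $G\in R$ such that
\begin{enumerate}
\item[a)] $G(y)\in z\C[[z]]$ for all series $y$ in these sets;
\item[b)] $\p^\beta G^{(d)}\in J$ whenever $|\beta|\le(1-\theta)d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ from Proposition \ref{poly}, and an integer $K$ larger than all the $k$
and with $K\theta\ge2(N+2)$. Give $u_s$ the weight $s+K$. The dimensions of the
spaces of polynomials of weight $\le w$ have the generating function
$$
\frac{H(q)}{1-q},\qquad H(q)=\prod_{i\ge K}(1-q^i)^{-1}.
$$
We show that the numbers of linear conditions imposed on these spaces by a) and
b) have generating functions $O(H(q))$ as $q\to1^-$. Then for some $w$ there are
fewer conditions than unknowns.

a) Fix $\La$, write $y=\sum c_jz^{j-k}$ and give $c_j$ the weight $j+K-k>0$. If
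$G$ has weight $\le w$, the coefficient of $z^{-l}$ in $G(y)$ has weight
$\le w-l$. Let $h(w)$ be the dimension of the space of functions on $\La$ given
by polynomials of weight $\le w$. The number of conditions is at most
$\sum_{l\ge0}h(w-l)$.

For some $j\ge k$ the projection of $\La$ to $c_0,\dots,c_j$ has dimension at
most $j-k-1$. Its Hilbert function is $O(w^{j-k-1})$, with generating function
$O((1-q)^{k-j})$. The remaining coefficients contribute at most the factor
$$
\prod_{i>j+K-k}(1-q^i)^{-1}=H(q)\prod_{i=K}^{K+j-k}(1-q^i)
=O\bigl((1-q)^{j-k+1}H(q)\bigr).
$$
Thus $\sum h(w)q^w=O((1-q)H(q))$. Summation over $l$ divides this by $1-q$.

b) Fix $\beta$, let $\mathrm{wt}\,\beta$ be the weight of the corresponding
monomial and put $m=w-\mathrm{wt}\,\beta$. The polynomial $\p^\beta G^{(d)}$ has
weight $\le m$ and degree $d-|\beta|\ge\theta|\beta|$. So it is zero unless
$m\ge K\theta|\beta|$, and at most $m+1$ values of $d$ matter. Each gives
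$O((m+1)^N)$ conditions. For such $m$ we have $q^m\le q^{m/2}q^{(N+2)|\beta|}$.
Hence the generating function is bounded by a constant times
$$
\sum_m(m+1)^{N+1}q^{m/2}\cdot\sum_\beta q^{\mathrm{wt}\,\beta+(N+2)|\beta|}.
$$
The first factor is $O((1-q)^{-N-2})$. The second equals
$\prod_{i\ge K+N+2}(1-q^i)^{-1}$, which is $O((1-q)^{N+2}H(q))$.
\end{proof}

\begin{rk}
The bound $k+2$ cannot be lowered to $k+1$. The series $y=z^{-1}+O(z)$ form a
set of codimension 2. It consists of the logarithmic derivatives of solutions of
$\psi''=g\psi$ vanishing at $0$, where $g$ is an arbitrary power series. By the
proof of Proposition \ref{miura} below, the polynomials regular on it are those
in $g=y'+y^2$ and its derivatives. No non-zero one always vanishes at $z=0$.
\end{rk}

\subsection{Large and slowly varying solutions}

In this subsection $\E$ is reduced. A {\em slow norm} is a multiplicative
non-archimedean seminorm on $R$, equal to 1 on $\C\setminus0$, such that
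$$
|DG|\le|G|,\qquad |TG|\le|G|\quad\text{for all }G\in R,\qquad |u|>1.
$$

\begin{prop}\label{slow}
There are a radical differential ideal $J\ne0$ and a number $0<\theta<1$ with the
following property. If $G$ satisfies condition b) of Theorem \ref{count}, then
$G(0)=0$ and $|G|\le|u|^{-\theta}$ for all slow norms.
\end{prop}

\begin{proof}
By Proposition \ref{red}, $u$ is a polynomial of some degree $d_0$ in the
$D^a\p^\beta F$, $|\beta|\ge1$. Put
$$
\varepsilon=\frac1{2d_0},\qquad \nu=\frac\varepsilon{\deg F},\qquad
\theta=\frac\nu{2+\nu},
$$
and choose $b$ with $b\varepsilon\ge1+\nu$. Let $\mathcal Q$ be the finite set of
non-constant partial derivatives, of all orders $\ge0$, of $F$ and $T^bu$. Let
$J$ be the radical differential ideal generated by their product. It is proper,
so b) gives $G(0)=0$.

Fix a slow norm and put $M=|u|$, $\tau=M^{-\nu}$. For an operator let
$\|\cdot\|$ be the largest norm of a coefficient. This norm is multiplicative:
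consider in each factor the highest coefficient at which it is attained.

{\it Step 1. Some $H\in\mathcal Q$ and $|\beta|\ge1$ satisfy
$|H|\le|\p^\beta H|\,\tau^{|\beta|}\ne0$.} Some derivative of $F$ of positive
order has norm at least $M^{2\varepsilon}$. If $\|\ell\|\le M^\varepsilon$, this
derivative is $\p^\beta H$ with $H=F_{u_i}$ and $|\beta|\ge1$, and
$$|H|\le M^\varepsilon\le M^{2\varepsilon}\tau^{|\beta|}.$$
If $\|\ell\|>M^\varepsilon$, take $H=T^bu$. By (\ref{lT}) and induction
$\|\ell_H\|=\|\ell\|^b$, so $|H|\le M\le\|\ell_H\|\,\tau$.

{\it Step 2. The jet of $u$ is close to a zero of $J$.} Among the $\beta$
maximizing $|\p^\beta H|\,\tau^{|\beta|}$ choose one of the largest length. This
length is positive by Step 1. Omitting one differentiation we get
$Q\in\mathcal Q$ with
$$
|Q|\le\tau\|\ell_Q\|,\qquad
|\p^\alpha Q|\,\tau^{|\alpha|}<\tau\|\ell_Q\|\quad\text{for }|\alpha|\ge2.
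$$
Let $i$ be the largest index with $|Q_{u_i}|=\|\ell_Q\|$. Over the completed
residue field of the norm consider the equations $(D^aQ)(u+\delta)=0$,
$0\le a\le s$. The unknowns are $\delta_i,\dots,\delta_{i+s}$, and the other
$\delta_j$ are zero.

The linear parts are $D^a\circ\ell_Q$. After division by $Q_{u_i}$ their matrix
has entries of norm $\le1$ and is unitriangular modulo elements of norm $<1$.
The constant and the non-linear terms obey the displayed bounds, because $D$
does not increase norms. By the contraction principle there is a solution with
all $|\delta_j|\le\tau$.

{\it Step 3.} For large $s$ the finitely many elements of $J$ listed in b) vanish
at the jet $u+\delta$. Taylor's formula at this jet gives
$$
|G^{(d)}|\le\max_{|\beta|>(1-\theta)d}M^{d-|\beta|}\tau^{|\beta|}
\le M^{-\theta d},
$$
because $\nu(1-\theta)=2\theta$.
\end{proof}

We now return to complex jets, i.e.\ homomorphisms $R\to\C$, and to the usual
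absolute value. Put
$$
\Theta_B=1+\sum_{a+b\le B}\frac{|D^aT^bu|}{1+|u|}.
$$

\begin{prop}\label{arch}
Suppose $|G|\le|u|^{-2}$ for all slow norms. Then for some $B$ all complex jets
satisfy $|G|\,(1+|u|)\le(B\,\Theta_B)^B$.
\end{prop}

\begin{proof}
Otherwise for every $B$ the inequality fails at some jet $y_B$. Put
$M_B=1+|u(y_B)|$. For large $B$ the left side is at most
$C(M_B\Theta_B)^{\deg G+1}$. Hence $M_B\to\infty$ and
$\log\Theta_B(y_B)=o(\log M_B)$. For $H\in R$ define $|H|_0$ by
$$
\log_2|H|_0=\lim\frac{\log|H(y_B)|}{\log M_B},
$$
with the limit taken along a non-principal ultrafilter. This is a
multiplicative non-archimedean seminorm. It satisfies $|u|_0=2$,
$|D^aT^bu|_0\le2$ and $|G|_0\ge\frac12$.

Put $|H|_1=\sup_{a,b}|D^aT^bH|_0\le2^{\deg H}$. This is the Gauss norm of the
Taylor series $\exp(xD+tT)H$. It is multiplicative, as the limit of the Gauss
norms of radii less than 1. So it is a slow norm with $|u|_1=2$ and
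$|G|_1\ge\frac12$, a contradiction.
\end{proof}

\subsection{A growth estimate}

We use the lemma on the logarithmic derivative \cite[Lemma 2.3]{Ha} in the
following form. Let $\phi$ be holomorphic for $|\zeta|\le r'$, with
$\phi(0)\ne0$ and $\log^+|\phi|\le A$. For $1\le r<r'$ the mean of
$\log^+|\phi'/\phi|$ over $|\zeta|=r$ is at most an absolute constant times
\begin{equation}\label{LDL}
1+\log^+A+\log^+\log^+\frac1{|\phi(0)|}+\log r'+\log^+\frac1{r'-r}.
\end{equation}

\begin{prop}\label{growth}
Let $g,h\not\equiv0$ be holomorphic on $\C\times\Delta$, and let
$$
|g|+|h|\le C\Bigl(\sum_{a+b\le B}
\Bigl|\frac{\p_x^a\p_t^bg}g\Bigr|+\Bigl|\frac{\p_x^a\p_t^bh}h\Bigr|\Bigr)^C.
$$
Then $g$ and $h$ do not depend on $x$.
\end{prop}

\begin{proof}
Let $\Phi$ be the set of derivatives of $g,h$ of orders $\le B$ that are not
identically zero. After a translation and a scaling of $t$, none of them
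vanishes at the origin and $\Delta$ contains $|t|\le2$. Each non-zero ratio in
the hypothesis is a product of ratios $\phi_x/\phi$ and $\phi_t/\phi$ with
$\phi\in\Phi$.

Fix $r\ge2$. Below, $C$ denotes constants independent of $r$. For $1\le s\le2$
let $\mathbb T_s$ be the torus $|x|=sr$, $|t|=s$, and put
$$A(s)=2+\max_{\mathbb T_s}\log^+(|g|+|h|).$$
Let $s'=s+3\delta\le2$. The function $\log^+(|g|+|h|)$ is plurisubharmonic. By
the Poisson estimate $A(s)-2$ is at most $C\delta^{-2}$ times its mean over
$\mathbb T_{s+\delta}$. By the Cauchy estimates, on the bidisc bounded by
$\mathbb T_{s+2\delta}$ all $\phi\in\Phi$ satisfy
$$\log^+|\phi|\le A':=A(s')+C\log(1/\delta).$$

Apply (\ref{LDL}) in $x$ and average over $|t|=s+\delta$. By Jensen's formula the
mean of $\log^+(1/|\phi(0,t)|)$ is at most $A'+C$. So by concavity the double
logarithm has mean at most $\log(A'+C)$. The same argument applies with $x$ and
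$t$ interchanged. We obtain
$$
A(s)\le C\delta^{-2}\bigl(\log A(s')+\log r+\log(1/\delta)\bigr)
\le\tfrac12A(s')+C\delta^{-3}\log r,
$$
where the second step uses $\log A\le\epsilon A+\log(1/\epsilon)$. Iteration
along $s_i=2-(9/10)^i$ gives $A(1)\le C\log r$.

Thus $g$ and $h$ are polynomials in $x$. For generic $t$ the right side of the
hypothesis is then bounded as $x\to\infty$. Hence both have degree zero.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{proof}[Proof of theorem \ref{thA}]
Suppose $\Pp=\emptyset$. By Propositions \ref{generic} and \ref{reson} we have
$\codim\La_k\ge k+2$ for all $k$, and $\codim\La_k=\infty$ for $k>n^2$.

Take $v=Pu$ from Proposition \ref{red}. The poles of $v$ have order $k+\deg P$.
To any solution $u$ we may add a solution $\psi$ of the linear part of (\ref{E})
with $P\psi=0$. So $\La_k$ is invariant under translations by $\ker P$, and
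$$\codim P\La_k\ge\codim\La_k+\deg P.$$
We now work with the reduced equation for $v$, and take $J,\theta$ for it from
Proposition \ref{slow}. Call $G\in R_P$ {\em small} if $|G|\le|v|^{-\theta}$ for
all slow norms. Fix an integer $m\ge2/\theta$.

For small $G$ Proposition \ref{arch} applies to $G^m$. Near a pole
$\Theta_B=O(z^{-B})$, and therefore
\begin{equation}\label{unif}
\val(G^mv)\ge-B^2\quad\text{on all the sets }\La_k,
\end{equation}
where $B$ depends only on $G$.

Theorem \ref{count} gives a small non-constant $G_1$ that vanishes at $z=0$ on
$\La_k$ for $k\le n^2$. By (\ref{unif}) it also vanishes there for all $k$
greater than some $k_0$.

Let $n^2<k\le k_0$. For a suitable $k'$ the set $G_1(\La_k)$ lies in
$z^{-k'}\C[[z]]$, and its first $j+1$ coefficients are polynomials in
$c_0,\dots,c_j$. So it has infinite codimension. Apply Theorem \ref{count} to
these finitely many sets to get $G_2$. For large $m'$ the polynomial
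$$G_3=G_1\cdot G_2(G_1)^{m'}$$
is non-zero, small, and vanishes at $z=0$ on every $\La_k$. By (\ref{unif}), a
sufficiently high power $g$ of $G_3$ makes both $g$ and $h=gv$ regular on every
$\La_k$, and satisfies the inequality of Proposition \ref{arch}.

Now let $u$ be any meromorphic solution. Shrink $\Delta$ so that no line
$t=\mathrm{const}$ is polar. Outside a discrete set, every point of the polar
set then gives a series in some $\La_k$. Hence $g(u)$ and $h(u)$ are holomorphic
on $\C\times\Delta$.

Suppose neither is identically zero. The ratios $\p_x^a\p_t^bv/v$ are
polynomials in the analogous ratios for $g$ and $h$. So Proposition \ref{arch}
gives the hypothesis of Proposition \ref{growth}, and $v_x=0$. In all cases the
non-zero polynomial $g\cdot Dv$ vanishes on $u$. It does not depend on $u$, so
$\E$ is not rich.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor1}]
The polynomials vanishing on all meromorphic solutions form a non-zero radical
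ideal stable under $D$ and $T$. Its finitely many minimal primes
$\mathfrak p_i$ are also stable, and are the ideals of the general solutions of
irreducible polynomials $Q_i$. The ideal of a single solution is prime, so it
contains some $\mathfrak p_i$. The inclusion $TQ_i\in\mathfrak p_i$ says that,
where the separant is non-zero, the Mayer bracket of $u_t-F$ and $Q_i$ vanishes
due to the system. This is the compatibility criterion of \cite{KL}.
\end{proof}

\section{Formal symmetries}

In this section $F(0)=0$. Then $\ad L$ vanishes at $u=0$ for every
$L\in\Psi(R)$.

It is enough to find monic first order operators $L$ with $\ad L$ of
arbitrarily low order. Indeed, substituting $L$ into a series with constant
coefficients, we normalize it by $L|_{u=0}=D$. By (\ref{lT}) two normalized
operators with $\ord\ad L\le-j$ differ in order at most $1-n-j$. So they
converge to a formal symmetry.

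\subsection{Polynomials regular at the poles}

Let $A\subset R$ consist of those $G$ with $G(u)\in\Oo$ for all $u\in\Pp$. This
algebra is stable under $D$ and $T$, and $DG\in A$ implies $G\in A$.

\begin{prop}\label{miura}
Either $A=\C$, or $A$ is freely generated by the total derivatives of one
polynomial $G_0=u_N+(\text{terms of lower order})$ with $G_0(0)=0$.
\end{prop}

\begin{proof}
Let $G\in A$ have order $s$. By (\ref{tang}) $\ell_GW\subset\Oo$, and
$\ind W\le0$. So (\ref{lead}) gives $G_{u_s}\in A$.

Take a non-constant element of $A$ of the least order $N$ and differentiate it
by $u_N$ until it is linear in $u_N$. The coefficient of $u_N$ lies in $A$ and
has lower order, so it is constant. This gives $G_0$.

If $G=\alpha u_s^d+\dots\in A$ has order $s\ge N$ and degree $d$ in $u_s$, then
$\alpha\in A$. Subtract $\alpha(D^{s-N}G_0)^d$ and use induction on $s$ and $d$.
\end{proof}

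In the second case $G_0$ is a substitution of Miura type. We treat the first
case now and return to the second in \S\ref{S44}.

\subsection{Residues of the obstruction}

Let $u\in\Pp$ and $S=S_W$. By (\ref{tang}) the differential operator
$\ell S-T(S)$ maps $\Oo$ to $W$. Hence $\ell'=S^{-1}(\ell S-T(S))$ is a monic
element of $\Psi(\Oo)$ of order $n$, and
\begin{equation}\label{conj}
S^{-1}(\ad L)S=T(L')-[\ell',L'],\qquad L'=S^{-1}LS.
\end{equation}
In particular $\ad$ preserves $\Psi(W,W)$.

Let $\Gamma\subset R$ consist of those $h$ with $\Res h(u)=0$ for all $u\in\Pp$.
This space is $T$-stable, because $\Res Th=\p_t\Res h$.

\begin{prop}\label{resid}
For any $L\in\Psi(R)$ the leading coefficient $h$ of $\ad L$ lies in $\Gamma$.
\end{prop}

\begin{proof}
We may assume $h(u)\notin\Oo$. Then $L'\notin\Psi(\Oo)$. Let $r$ be its highest
coefficient outside $\Oo$. The highest coefficient of (\ref{conj}) outside $\Oo$
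is congruent to $-nr_z$ modulo $\Oo$. Since conjugation preserves leading
coefficients, it is $h(u)$.
\end{proof}

\begin{prop}\label{high}
Let $A=\C$. If the orders of the polynomials $\Eu(h)$, $h\in\Gamma$, are
unbounded, then $\E$ has a formal symmetry.
\end{prop}

\begin{proof}
For $u\in\Pp$ Proposition \ref{reson} gives $e_i\ge-n^2-1$ and
$\sum e_i\le\binom n2$. So for some $b$ depending only on $n$, both $W$ and
$W^\perp$ lie between $z^{b-1}\Oo$ and $z^{1-b}\Oo$.

{\it Step 1. If $\gamma=\Eu(h)$, $h\in\Gamma$, then $\ell_\gamma$ lies in
$\Psi(W,W^\perp)$ up to an operator of order $\le4b$.} For $w=\hat Xu\in W$ we
have
$$\Res(\gamma w)=\Res(\ell_hw)=X(\Res h)=0.$$
Thus $\gamma(u)\in W^\perp$, and $\ell_\gamma W\subset z^{-b}\Oo$ by
(\ref{tang}). Since $\ell_\gamma$ is self-adjoint, it maps $z^b\Oo$ into
$W^\perp$.

Choose an endomorphism $z^i\mapsto\sum_j\lambda_{ij}z^j$ of $z^{-b}\Oo/z^b\Oo$
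that agrees with $\ell_\gamma$ on a complement of $z^b\Oo$ in $W$. Let $p_i$ be
polynomials of degree $<4b$ with $p_i(e)=\delta_{ie}$ for all integers
$-b\le e<3b$. The operator
$$Z=\sum_{i,j}\lambda_{ij}z^{j-i}p_i(z\p_z)$$
preserves $z^b\Oo$ and induces this endomorphism. So
$(\ell_\gamma-Z)W\subset W^\perp$.

{\it Step 2. Construction of $L$.} If $\ord\gamma>4b$, then by (\ref{lead}) the
leading coefficient of $\ell_\gamma$ has valuation at least $-2\ind W\ge0$ for
all $u\in\Pp$. It lies in $A$, so it is a non-zero constant, and $\ind W=0$.

Take two such operators $L_1,L_2$ of orders $4b<N_1<N_2$ and scale them to be
monic. Put
$$
L=(L_1^{-1}L_2)^{1/(N_2-N_1)}\in\Psi(R).
$$
For a given $u\in\Pp$ apply the same formula to the corrected operators from
Step 1. Inverses and roots of monic elements exist in $\Psi(\Oo)$, so the result
lies in $\Psi(W,W)$. Its first $N_1-4b$ coefficients agree with those of $L$.
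Hence $\ad L$ lies in $\Psi(W,W)$ up to terms of order $\le n+4b-N_1$.

Suppose $\ad L$ had higher order than this. By (\ref{lead}) its leading
coefficient would lie in $A=\C$. But it vanishes at $u=0$. So
$\ord\ad L\le n+4b-N_1$, and $N_1$ is arbitrarily large.
\end{proof}

\subsection{Functionals of bounded order}

The space $\F$ is graded by the degree. Let $\omega(D)=\ell|_{u=0}$, so that
$\omega(0)=\lambda$.

\begin{prop}\label{low}
Let $V\subset\F$ be a $T$-stable subspace on which the order of $\Eu$ is
bounded. Let $V_2\subset V$ consist of the elements without a linear term. Then
$(T-\lambda)V\subset V_2$ and $(T-2\lambda)V_2=0$. A non-zero element of $V_2$
has a non-zero quadratic part, and exists only if
$\omega(\eta)+\omega(-\eta)=2\lambda$.
\end{prop}

\begin{proof}
Send $u_{s_1}\cdots u_{s_d}$ to the symmetrization of
$\eta_1^{s_1}\cdots\eta_d^{s_d}$. This embeds the functionals of degree $d$ into
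the polynomials on the hyperplane $\sum\eta_i=0$. On the part of lowest degree
$T$ acts as multiplication by $\sum\omega(\eta_i)$.

If $d\ge2$ and the polynomial has degree $m$, then the variational derivative
has order at least $m/(d-1)$. So for the lowest degree $d$ of an element of $V$,
the multiplier must be constant on the hyperplane. It then equals $d\lambda$.
For $d\ge3$ it is not constant, because $\sum\eta_i^n\ne0$ at
$(1,1,-2,0,\dots,0)$. All the claims follow.
\end{proof}

\subsection{Proof of the second main theorem}\label{S44}

\begin{proof}[Proof of theorem \ref{thB}]
Suppose $\E$ is rich and has no formal symmetry. We first prove:

\smallskip
$(*)$ {\it For some monic first order $L$ we have $\ad L=hD^{-j}+\dots$, where
$j\ge0$, $h\notin DR$, and the $T^ih$ span a finite-dimensional subspace of
$\F$.}
\smallskip

Let $A=\C$. Choose $L$ with $\ad L$ of the least possible order $-j$. The choice
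$L=\ell^{1/n}$ shows that $j\ge0$. If $h=nDr$, adding $rD^{1-n-j}$ to $L$ would
lower the order, by (\ref{lT}). So $h\notin DR$. By Propositions \ref{resid} and
\ref{high} the orders of $\Eu(T^ih)$ are bounded, and Proposition \ref{low} gives
$(*)$.

Let $A\ne\C$. We use induction on $\deg F$. By Proposition \ref{miura},
$TG_0=\tilde F(G_0)$ for some $\tilde F=u_n+\tilde f(u,\dots,u_{n-1})$ with
$\tilde F(0)=0$. By the proof of Theorem \ref{thA} the class $\Pp$ is not empty,
so $G_0$ is not linear. From
$$\deg\tilde F\cdot\deg G_0\le\deg G_0-1+\deg F$$
we get $\deg\tilde F<\deg F$.

By (\ref{lT}), substitution of $G_0$ followed by conjugation by $\ell_{G_0}$
intertwines the operations $\ad$ for $\tilde F$ and $F$. So the equation
$u_t=\tilde F$ has no formal symmetry. In particular it is non-linear. It is
rich, because $G_0$ maps meromorphic solutions to meromorphic solutions and the
substitution is injective on $R$. Hence $(*)$ holds for it with some $\tilde h$.

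We claim that $(*)$ holds for $\E$ with $h=\tilde h(G_0)$. Only $h\notin DR$
needs proof. If $h=D\sigma$, then $\sigma\in A$, so $\sigma=\tilde\sigma(G_0)$
and $\tilde h=D\tilde\sigma$, which is false. This proves $(*)$.

\smallskip
Since $[\ell,L]L^{j-1}$ is a commutator, modulo $DR$ we have
$$h\equiv\res(T(L)L^{j-1})\equiv T\rho,$$
where $\rho=\frac1j\res L^j$ for $j>0$ and $\rho=l_0$ for $j=0$. Subtract a
constant so that $\rho(0)=0$. As $h(0)=0$, the class of $h$ in $\F$ is non-zero.
Proposition \ref{low} applies to $V=\C[T]\rho$ and gives the last claim of the
theorem. It remains to get a contradiction in cases 1--4.

\smallskip
{\it Case 3.} Let $\varphi(u)=F(u,0,\dots,0)$. Setting $u_1=u_2=\dots=0$ maps
$\F$ to $\C[u]/\C$ and $T$ to $\varphi\,\p_u$. This operator raises degrees and
$V$ is finite-dimensional, so $V$ maps to zero. Shift $u$ by any root $y$ of
$\varphi$. Then $V=V_2$, so $T=2\varphi'(y)$ on $V$. Since $TV\ne0$, all the
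$\varphi'(y)$ equal one non-zero number. This contradicts the identity
$\sum_y1/\varphi'(y)=0$.

In the other cases $\lambda=0$, so $TV_2=0$ and $0\ne h\in V_2$. Hence $\omega$
is an odd polynomial, and $\rho$ contains $u$ with a coefficient $\alpha\ne0$.

\smallskip
{\it Case 1.} Here $Tu=0$ in $\F$. Proposition \ref{low} for $V+\C u$ gives
$h=T(\rho-\alpha u)=0$, a contradiction.

\smallskip
{\it Case 4.} Since $\omega$ is odd, so is $n$. Let $L_0(D)=L|_{u=0}$. Replacing
$u_sD^i$ by $\eta^s\xi^i$, write the parts of $L$ and $\ell$ linear in the $u_s$
as $a(\eta,\xi)$ and $b(\eta,\xi)$. The linear part of $\ad L$ is
$$
\bigl(\omega(\eta)+\omega(\xi)-\omega(\xi+\eta)\bigr)a(\eta,\xi)
+\bigl(L_0(\xi+\eta)-L_0(\xi)\bigr)b(\eta,\xi)=O(\xi^{-j}).
$$
If $F$ has no monomial $uu_i$, then $b(0,\xi)=0$. The coefficient of $\eta$ then
gives $a(0,\xi)=O(\xi^{1-n-j})$. But $\alpha$ is the coefficient of $\xi^{-1}$ in
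$L_0(\xi)^{j-1}a(0,\xi)=O(\xi^{-n})$. So $\alpha=0$, a contradiction.

\smallskip
{\it Case 2.} By cases 3 and 4 we may assume that $\varphi=0$ and that $F$
contains a monomial $uu_i$. By homogeneity every monomial of $F^{(2)}$ has $i$
derivatives. As $\omega$ is odd, the quadratic part of $h$ in $\F$ is
$\alpha F^{(2)}$. It is non-zero, so $i$ is even. Since $\varphi=0$, we may shift
$u$ by any constant $y$, and so $\sum_sF_{u_s}(y,0,\dots,0)\eta^s$ is odd in
$\eta$ for all $y$. But its coefficient of $y\eta^i$ is non-zero.
\end{proof}

\section{Applications}

We apply the theorems to some classical equations. Whenever an equation is not
rich, Corollary \ref{cor1} confines all its meromorphic solutions to a
finite-dimensional family. This covers arbitrary dependence on $x$ and $t$, not
only travelling waves.

\subsection{Non-linearities of low order}

\begin{theorem}
If the non-linear terms of $F$ involve only $u,\dots,u_{n-3}$, then $\E$ is not
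rich.
\end{theorem}

\begin{proof}
Otherwise take $u\in\Pp$. The coefficients $F_{u_{n-1}}$ and $F_{u_{n-2}}$ are
constant. So the indicial polynomial differs from $e(e-1)\cdots(e-n+1)$ only in
degrees $\le n-3$. Its roots are distinct integers with the same sum and the same
sum of squares as $0,\dots,n-1$. Among sets of $n$ distinct integers only
consecutive ones minimize $\sum(e_i-e_j)^2$. So the roots are $0,\dots,n-1$,
whereas $e_1=-k-1$.
\end{proof}

After a scaling of $t$ this applies, for all values of the parameters, to the
Kuramoto-Sivashinsky, Swift-Hohenberg and Kawahara equations
\begin{gather*}
u_t+u_4+au_3+bu_2+uu_1=0,\qquad u_t=au-(1+\p_x^2)^2u-u^3,\\
u_t=u_5+au_3+uu_1.
\end{gather*}

\subsection{Equations of second and third order}

For the next equations Theorem \ref{thB} replaces the computation of the
resonance conditions.

\begin{examp}
No equation $u_t=u_2+f(u)$ with $\deg f\ge2$ is rich. This includes the Fisher
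and Allen-Cahn equations. Indeed, shift $u$ so that $f(0)=0$. If the equation
were rich, case 3 of Theorem \ref{thB} would give a formal symmetry. The first
two coefficients of $\ad L=0$ yield $\res L=\frac12f'(u)+\mathrm{const}$. This
density must be conserved. But $Tf'(u)$ equals $f''f\ne0$ on constants, so it is
not a total derivative.
\end{examp}

\begin{examp}
The equation $u_t=u_3+\varepsilon u_2+f(u)u_1$ with $\deg f\ge1$ is rich iff
$\varepsilon=0$ and $\deg f\le2$.

Let it be rich. Then $\deg f\le2$ by Proposition \ref{reson}, and there is a
formal symmetry by case 1 of Theorem \ref{thB}. For third order equations this
implies that $3F_{u_1}-F_{u_2}^2$ and its flux are conserved densities
\cite{MS}. Here one of them is a quadratic polynomial in $u$ modulo $DR$. Since
$T(u^2)\equiv-2\varepsilon u_1^2$, we get $\varepsilon=0$.

The remaining equations reduce by affine changes of variables to the KdV and
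modified KdV equations, which have $N$-soliton solutions for all $N$.
\end{examp}

\end{document}
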